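\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\tO}{\widetilde O}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\title{Finite-Ensemble Dynamics and Exact Convergence Rates\\ of the Stochastic Linear Ensemble Kalman Inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

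\begin{document}
\maketitle

\begin{abstract}
We analyze the ensemble Kalman inversion (EKI) with perturbed observations for linear inverse problems, with a fixed number $J\ge2$ of particles and no variance inflation. Let $k\ge1$ be the number of directions of the initial ensemble which the forward operator sees. For arbitrary data, we prove that all particles converge almost surely to a common least-squares solution in their initial affine span, and we identify the exponents of convergence. This holds for the iteration and for its continuous time limit. For $k=J-1$ the rate is $t^{-(J+2)/(4J+2)}$, which is slower than the rate $t^{-1/2}$ of unperturbed EKI. For large ensembles the rate is $t^{-1/2}$ below an explicit threshold $k/J\approx0.356$ and slower above it. The ensemble collapses even in the kernel of the forward operator. In continuous time we solve the covariance equation in terms of a Wishart process, and show that the limit has a Student distribution with $J-1-k$ degrees of freedom, centered at the minimum-norm solution.
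\end{abstract}

\tableofcontents

\section{Introduction}

We are concerned with recovering a parameter $u\in\R^n$ from a datum
\[
y=Au+\eps,
\]
where $A\in\R^{\ell\times n}$ and the noise model has a positive definite covariance $\Gamma$. We write $|\cdot|$ for the Euclidean norm and $\|x\|_\Gamma^2=\langle x,\Gamma^{-1}x\rangle$. Nothing is assumed about $y$ or about the kernel of $A$.

\paragraph{Stochastic EKI in discrete and continuous time}
The ensemble Kalman inversion \cite{ILS} moves particles $u^1,\dots,u^J$ by means of their sample mean and covariance
\[
m=\frac1J\sum_{j=1}^Ju^j,\qquad C=\frac1J\sum_{j=1}^J(u^j-m)(u^j-m)^T .
\]
With a step size $h>0$ and independent perturbed data $y^j_t\sim\mathcal N(y,h^{-1}\Gamma)$, the iteration is
\begin{equation}\label{eq:it}
u^j_{t+1}=u^j_t-C_tA^T(AC_tA^T+h^{-1}\Gamma)^{-1}(Au^j_t-y^j_t),\qquad t=0,1,2,\dots
\end{equation}
Its continuous time limit \cite{SS,BSWW22}, driven by independent Brownian motions $\mathbf W^j$, is
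\begin{equation}\label{eq:sde}
\dd u^j_t=-C_tA^T\Gamma^{-1}(Au^j_t-y)\dd t+C_tA^T\Gamma^{-1/2}\dd\mathbf W^j_t .
\end{equation}
In \eqref{eq:it} we absorb $h$ into $\Gamma$. We take the initial ensemble to be deterministic, since a random one can be conditioned on. The results depend on the numbers
\[
k=\rank(AC_0),\qquad \nu=J-1-k\ge0,\qquad \delta=J+k+3,\qquad \beta=\frac{k}{J+k+2}.
\]
If $k=0$ no particle moves, so we assume $k\ge1$. A generic ensemble has $k=\min\{J-1,\rank A\}$.

Bungert and Wacker \cite{BW} solved two deterministic relatives of \eqref{eq:sde}: naive EKI, where the noise is dropped, and the mean-field limit $J=\infty$. In both, the mean tends to the point $m_*$ which is closest to $m_0$ in $\|\cdot\|_{C_0}$ among the minimizers of $\|Au-y\|_\Gamma$ on $m_0+\ran C_0$. The rates are $t^{-1/2}$ and $t^{-1}$, respectively. The covariance tends to a matrix $C_*$, which vanishes only if $A$ is injective on $\ran C_0$. They leave open the stochastic dynamics, its averages and its time discretization. These are our subject.

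\paragraph{Contributions of this article}
\begin{itemize}
\item Theorem~\ref{thm:cov}: an \textbf{explicit solution for the sample covariance} of \eqref{eq:sde} at every ensemble size.
\item Theorem~\ref{thm:main}: \textbf{almost sure convergence in parameter space} of \eqref{eq:it} and \eqref{eq:sde}, with matching upper and lower exponents. We need no inflation, no injectivity and no consistency of the data.
\item Theorem~\ref{thm:law}: the \textbf{exact law of the limit} of \eqref{eq:sde}.
\item Corollary~\ref{cor:rates} and Theorem~\ref{thm:large}: a \textbf{transition in the rate} as $k/J$ grows, and its location for large ensembles.
\end{itemize}

\paragraph{A regression decomposition of the ensemble}
The particles stay in $m_0+\ran C_0$ \cite{ILS,BSWW}. Let the $k$ columns of $U$ be an orthonormal basis of $\ran(\Gamma^{-1/2}AC_0)$, and put $H=U^T\Gamma^{-1/2}A$ and $\hat y=U^T\Gamma^{-1/2}y$. On $m_0+\ran C_0$ we have $\|Au-y\|^2_\Gamma=|Hu-\hat y|^2+\text{const}$, and neither dynamics changes if $(A,\Gamma,y)$ is replaced by $(H,I,\hat y)$.

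Let the $J-1$ columns of $\Omega$ be an orthonormal basis of $(1,\dots,1)^\perp\subset\R^J$, and set
\[
\cE=J^{-1/2}(u^1,\dots,u^J)\Omega,\qquad X=H\cE,\qquad P=XX^T,\qquad r=Hm-\hat y .
\]
Thus $C=\cE\cE^T$, and $P_0=HC_0H^T$ is invertible. Equation \eqref{eq:sde} becomes
\begin{equation}\label{eq:red}
\dd\cE=\cE X^T(-X\dd t+J^{-1/2}\dd W),\qquad \dd m=\cE X^T(-r\dd t+J^{-1/2}\dd w),
\end{equation}
with independent standard Brownian motions $W$ in $\R^{k\times(J-1)}$ and $w$ in $\R^k$. The iteration gives
\begin{equation}\label{eq:redit}
X_{t+1}=(I+P_t)^{-1}(X_t+P_t\xi_t),\qquad r_{t+1}=(I+P_t)^{-1}(r_t+P_t\omega_t),
\end{equation}
where all entries of the $\xi_t$ and $\omega_t$ are independent $\mathcal N(0,1/J)$ variables. We denote the past up to time $t$ by $\cF_t$.

As long as $P$ is invertible, we regress the particles on their images under $H$:
\[
Q=P^{-1},\qquad K=\cE X^TQ,\qquad Z=\cE-KX,\qquad S=ZZ^T,\qquad z=m-Kr .
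\]
Then $HK=I$, $ZX^T=0$, $Hz=\hat y$, and
\begin{equation}\label{eq:dec}
C=KPK^T+S,\qquad m=z+Kr .
\end{equation}
In both dynamics, the increments of $\cE$ and $m$ are $K$ times those of $X$ and $r$. The deterministic limits above are $m_*=z_0$ and $C_*=S_0$. Note that $\rank C_*=\rank C_0-k\le\nu$.

\paragraph{Ensemble collapse and residual convergence}
As in \cite{BW}, we measure convergence to a point $u_\infty\in m_0+\ran C_0$ with $Hu_\infty=\hat y$ by the ensemble and residual spreads
\begin{align*}
V_e&=\tfrac12\tr C, & V_r&=\frac1{2J}\sum_j|u^j-u_\infty|^2=V_e+\tfrac12|m-u_\infty|^2,\\
\mathfrak V_e&=\tfrac12\tr P, & \mathfrak V_r&=\frac1{2J}\sum_j\|A(u^j-u_\infty)\|_\Gamma^2=\mathfrak V_e+\tfrac12|r|^2 .
\end{align*}

The closest earlier work on \eqref{eq:sde} is by Bl\"omker, Schillings, Wacker and Weissmann \cite{BSWW}. They prove well-posedness and upper bounds for the collapse, such as $\E\mathfrak V_e=O(1/t)$. Their convergence of the residuals uses variance inflation and exact data, and their results in parameter space need injectivity on the span of the ensemble. Qian and Beattie \cite{QB} analyze the unperturbed iteration. For the perturbed one they study an idealized iteration, in which the empirical covariances of the perturbations are replaced by their expectations, and they report numerically that small ensembles deviate from it. Modified algorithms can converge exponentially, see e.g.\ \cite{CHMW}. The stability theory of ensemble filters \cite{BD,DNR} assumes a stabilizable or noisy signal, which EKI lacks. We know of no earlier proof of convergence for the unmodified dynamics in the present generality.

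Several ingredients are known. It\^o equations for the inverse and the determinant of a sample covariance are used in \cite{BD}. The loss of variance through sampling error is familiar in data assimilation \cite{WH}. Estimating Lyapunov exponents by applying It\^o's formula to a logarithm goes back to Khasminskii \cite{Kh}.

\begin{remark}[notation for rates]
We write $x_t\lesssim t^c$, or $x_t=\tO(t^c)$, if $\|x_t\|\le t^{c+o(1)}$ almost surely as $t\to\infty$. We write $x_t\simeq t^c$ if $\|x_t\|=t^{c+o(1)}$ almost surely. For positive definite matrices, $\simeq$ refers to every eigenvalue. In discrete time, $\Delta x_t=x_{t+1}-x_t$.
\end{remark}

\section{Wishart representation of the covariance}

We begin with the covariance of \eqref{eq:red}. In the deterministic models of \cite{BW}, the precision $Q$ is affine in time, while $K$ and $S$ are constant. With noise, a scalar factor and a change of time turn $Q$ into a Wishart process and $K$ into a Brownian motion. The underlying It\^o computations are in Lemma~\ref{lem:ito}.

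\subsection{Explicit solution}

We use the following fact \cite{Bru,MPS}. Let $G$ be a standard $k\times k$ Brownian matrix and $\delta\ge k+1$ an integer. Started at a positive definite matrix $Y_0Y_0^T$, with $Y_0\in\R^{k\times\delta}$, the equation
\begin{equation}\label{eq:wishart}
\dd\cW=\delta I\dd\tau+\dd G\,\cW^{1/2}+\cW^{1/2}\dd G^T
\end{equation}
has a unique strong solution, which is positive definite at all times. It has the law of $(Y_0+B)(Y_0+B)^T$, where $B$ is a standard $k\times\delta$ Brownian matrix.

\begin{theorem}[covariance dynamics]\label{thm:cov}
Equation \eqref{eq:sde} has a unique global solution, and $P_t$ is invertible for all $t$. Fix $Y_0\in\R^{k\times\delta}$ with $Y_0Y_0^T=Q_0$. On an extension of the probability space there are independent standard Brownian matrices $B$ and $B'$, of sizes $k\times\delta$ and $n\times k$, such that with
\[
\cW(\tau)=(Y_0+B(\tau))(Y_0+B(\tau))^T,\qquad a=\exp\int_0^\tau\tr\cW^{-1},\qquad t=J\int_0^\tau a
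\]
it holds that
\[
Q_t=a\,\cW(\tau),\qquad K_t=K_0+C_*^{1/2}B'(\tau),\qquad S_t=C_*/a .
\]
In particular, $C_t=a^{-1}\big(K_t\cW(\tau)^{-1}K_t^T+C_*\big)$.
\end{theorem}

\begin{proof}
The coefficients are locally Lipschitz. By \eqref{eq:red}, $C$ has the drift $-\frac{J+1}JCH^THC$. So $\tr C$ is a nonnegative local supermartingale and $\cE$ does not explode. Neither does $m$, whose equation is linear given $\cE$.

Let $t_*\le\infty$ be the first time at which $P$ is singular. For $t<t_*$ define
\[
a_t=\exp\Big(\frac1J\int_0^t\tr P\Big),\qquad \tau_t=\int_0^t\frac1{Ja},\qquad \dd G=-(Ja)^{-1/2}\dd W\,X^TQ^{1/2}.
\]
The columns of $X^TQ^{1/2}$ are orthonormal, so $G$ is a standard Brownian matrix in the time $\tau$. By \eqref{eq:dQ}, $\cW=Q/a$ solves \eqref{eq:wishart}. Moreover $\dd\log a=\tr\cW^{-1}\dd\tau$ and $\dd t=Ja\dd\tau$.

Suppose that $\tau$ were bounded on $[0,t_*)$. Then so would be $\cW$, $\cW^{-1}$, $a$ and $t$. Thus $t_*$ would be finite and $Q$ bounded, contradicting the definition of $t_*$. Hence $\tau$ is unbounded, and $\tau_t\le t/J$ gives $t_*=\infty$.

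By \eqref{eq:dK}, $S=C_*/a$, and the columns of $K$ are orthogonal local martingales with bracket $\int S\dd t/J=C_*\tau$. They are orthogonal to $G$ because $ZX^T=0$. L\'evy's characterization gives the formula for $K$, with $B'$ independent of $G$ and hence of $\cW$. Finally, we sample $B$ from its conditional law given $\cW$.
\end{proof}

\subsection{Lyapunov exponents}

In logarithmic time the Wishart process becomes stationary. Put
\[
M(s)=J^{-1}e^{-s}B(e^s)B(e^s)^T .
\]
As a function of a stationary Ornstein--Uhlenbeck process, $M$ is ergodic. The mean of the inverse Wishart law gives $\E M^{-1}=\frac{J}{\delta-k-1}I=\frac J{J+2}I$. With a new Brownian matrix $G$,
\begin{equation}\label{eq:M}
\dd M=\big(\tfrac\delta JI-M\big)\dd s+J^{-1/2}(\dd G\,M^{1/2}+M^{1/2}\dd G^T).
\end{equation}
Let $\dot\Psi=-M^{-1}\Psi$ and $\Psi(0)=I$. By the multiplicative ergodic theorem, $(\Psi^T\Psi)^{1/(2s)}$ converges almost surely to a matrix with deterministic eigenvalues $e^{-\theta_1/2}\ge\dots\ge e^{-\theta_k/2}>0$. We define
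\begin{equation}\label{eq:theta}
\theta=\theta(J,k):=\theta_1=-\lim_{s\to\infty}\frac1s\log\|\Psi(s)\|^2 .
\end{equation}
The limits $\theta_v=-\lim s^{-1}\log|\Psi(s)v|^2$ exist for all $v\neq0$, and $\theta$ is their minimum over a basis. So almost sure bounds for $\theta_v$, valid for each fixed $v$, are bounds for $\theta$.

\begin{proposition}\label{prop:bounds}
It holds that
\[
1+\frac{\nu}{(\sqrt\delta+\sqrt k)^2}\le\theta\le\frac{2J}{J+k+1}.
\]
The upper bound is attained for $k=1$ and for $k=J-1$.
\end{proposition}

\begin{proof}
Fix $v\ne0$ and let $\mu_i=(\Psi v)^TM^i\Psi v$. Since $\delta-2J-2=-\nu$, equation \eqref{eq:M} gives
\[
\dd\log\mu_0=-2\frac{\mu_{-1}}{\mu_0}\dd s,\qquad
\dd\log\mu_1=-\Big(1+\frac\nu J\frac{\mu_0}{\mu_1}\Big)\dd s+\dd L,\qquad \dd\langle L\rangle=\frac4J\frac{\mu_0}{\mu_1}\dd s,
\]
with a local martingale $L$. By the Cauchy--Schwarz inequality, $\|M\|^{-1}\le\mu_0/\mu_1\le\mu_{-1}/\mu_0$. So the time average of $\mu_0/\mu_1$ lies asymptotically between $\E\|M\|^{-1}$ and $\theta_v/2$, and $L=o(s)$. By Lemma~\ref{lem:cocycle}(a) below, $\log\mu_1=\log\mu_0+o(s)$. Therefore
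\[
1+\frac\nu J\,\E\|M\|^{-1}\le\theta_v\le1+\frac{\nu}{2J}\theta_v .
\]
The right inequality is the claimed upper bound. The left one gives the lower bound by Jensen's inequality and $\E\|B(1)\|\le\sqrt\delta+\sqrt k$ \cite[Proposition 10.1]{HMT}. For $k=J-1$ both bounds equal one, and for $k=1$ we have $\theta=2\E M^{-1}$.
\end{proof}

To pass from $M$ to the ensemble we need Ruelle's perturbation theorem \cite[Proposition 1.3 and Theorem 4.1]{Ru}. Let $T_l$ be a bounded sequence of matrices, let $T^{(l)}=T_l\cdots T_1$, and suppose that $((T^{(l)})^TT^{(l)})^{1/(2l)}$ has an invertible limit. Then $|T^{(l)}v|^{1/l}\to\lambda$ for every eigenvector $v$ of the limit with eigenvalue $\lambda$. Furthermore, given $\epsilon>0$, if $\sup_le^{\epsilon l}\|T'_l-T_l\|$ is small enough, then the corresponding limit for $(T'_l)$ exists and has the same eigenvalues.

\begin{lemma}\label{lem:cocycle}
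Almost surely, the following holds.
\begin{itemize}
\item[(a)] All eigenvalues of $M(s)$ are $e^{o(s)}$.
\item[(b)] Let $F$ be locally bounded and measurable with $F(s)=M(s)^{-1}+O(e^{-s/4})$. Then $\frac1s\int_0^sF\to\frac J{J+2}I$. Every invertible solution of $\dot\Psi_F=-F\Psi_F$ has the form
\[
\Psi_F(s)=N(s)\diag(e^{-\theta_is/2})\,T,
\]
with $T$ constant and invertible and $\|N(s)^{\pm1}\|=e^{o(s)}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The law of the iterated logarithm gives $\|M\|\le e^{o(s)}$. The drift of $\log\det M$ is $\frac{J+2}J\tr M^{-1}-k$, which has mean zero, and its bracket is $\frac4J\int\tr M^{-1}=O(s)$. So $\log\det M=o(s)$, which bounds the eigenvalues from below.

(b) The first claim is the ergodic theorem. Let $T_l$ and $T_l'$ be the propagators of $\Psi$ and $\Psi_F$ over $[l-1,l]$. As $M^{-1}$ is positive, $\|T_l\|\le1$ and $T'_l-T_l=O(e^{-l/4})$. Ruelle's theorem applies with $\epsilon=1/8$ after replacing finitely many $T'_l$ by $T_l$. This changes the products only by a constant invertible factor on the right. We obtain a basis $v_1,\dots,v_k$ with
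\[
|\Psi_F(l)v_i|=e^{-\theta_il/2+o(l)},\qquad |\det\Psi_F(l)|=e^{-\sum_i\theta_il/2+o(l)}.
\]
The same holds at noninteger times, because $\int_{l-1}^l\|F\|=o(l)$ by the ergodic theorem. Let $T=(v_1,\dots,v_k)^{-1}$, and let $N(s)$ have the columns $e^{\theta_is/2}\Psi_F(s)v_i$. Both $\|N\|$ and $|\det N|$ are $e^{o(s)}$, and hence so is $\|N^{-1}\|$.
\end{proof}

\section{Particle dynamics for arbitrary data}

We now turn to the particles. We first state the main results and prove them in the two subsections which follow. With $\theta$ from \eqref{eq:theta}, set
\[
\gamma=\gamma(J,k)=\tfrac12\min\{1,(1-\beta)\theta\},\qquad \eta=\gamma-\tfrac12(1-\beta).
\]
Proposition~\ref{prop:bounds} shows that $\frac14<\gamma\le\frac12$, and that $\eta>0$ whenever $\nu\ge1$.

\begin{theorem}[stochastic EKI]\label{thm:main}
Let the particles follow either \eqref{eq:it} or \eqref{eq:sde}. Almost surely, they all converge to one point $u_\infty$, which minimizes $\|Au-y\|_\Gamma$ on $m_0+\ran C_0$. In observation space,
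\[
\mathfrak V_e(t)\simeq t^{-1},\qquad \mathfrak V_r(t)\simeq t^{-2\gamma}.
\]
In parameter space there are two cases.
\begin{itemize}
\item If $C_*=0$, then $u_\infty=m_*$, $V_e(t)\simeq t^{-1}$ and $V_r(t)\simeq t^{-2\gamma}$.
\item If $C_*\ne0$, then the law of $u_\infty$ is symmetric about $m_*$, and almost surely
\[
V_e(t)\simeq t^{-\beta},\qquad \limsup_{t\to\infty}\frac{\log V_r(t)}{\log t}=-2\eta<0 .
\]
\end{itemize}
\end{theorem}

\begin{corollary}[explicit rates]\label{cor:rates}
If $k=J-1$, then $\gamma=\frac{J+2}{4J+2}$. If $k<J/4$, then $\gamma=\frac12$ and $2\eta=\beta$. If $k\ge(\sqrt2-1)J$, then $\gamma<\frac12$.
\end{corollary}

\begin{proof}
We apply Proposition~\ref{prop:bounds}. In the first case $\theta=1$. In the second, $\nu\ge3k$ and $(\sqrt\delta+\sqrt k)^2\le\frac32\delta+3k\le3(J+2)$, so $\theta\ge1+\frac k{J+2}=\frac1{1-\beta}$. In the third, $(J+k+1)(J+k+2)>2J(J+2)$, so $(1-\beta)\theta<1$.
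\end{proof}

\begin{theorem}[law of the limit]\label{thm:law}
Let the particles follow \eqref{eq:sde}, and let $\nu\ge1$. Then
\[
u_\infty\overset{\text{law}}=m_*+\sqrt{\frac{1+\|m_0-m_*\|^2_{C_0}}{\chi^2_\nu}}\;C_*^{1/2}g,
\]
where $g\sim\mathcal N(0,I)$ and $\chi^2_\nu$ is an independent chi-squared variable with $\nu=J-1-k$ degrees of freedom.
\end{theorem}

\begin{remark}[ensemble size]
For $J\ge k+4$, Theorem~\ref{thm:law} gives
\[
\E|u_\infty-m_*|^2=\frac{(1+\|m_0-m_*\|_{C_0}^2)\tr C_*}{J-k-3}.
\]
For $J=k+2$ and $C_*\ne0$, the limit has a Cauchy law and no mean.
\end{remark}

\begin{remark}[averaged dynamics]
The leading term of the equation for $\E C_t$ in \cite{BW} is $\dot{\mathsf C}=-\frac{J+1}J\mathsf CA^T\Gamma^{-1}A\mathsf C$, whose solution tends to $C_*$. The true average tends to zero. Indeed, $c=v^TCv$ has drift $-\frac{J+1}J|HCv|^2$ and bracket density $\frac4Jc|HCv|^2$. So $c^2$ is a supermartingale, and $C_t$ is bounded in $L^2$. Since $C_t\to0$ almost surely, $\E C_t\to0$.
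\end{remark}

\subsection{Dynamics in observation space}

Let $\Phi$ be the propagator of the residual. That is, $\Phi_0=I$ and either $\dot\Phi=-P\Phi$ or $\Phi_{t+1}=(I+P_t)^{-1}\Phi_t$. Put $\gamma_i=(1-\beta)\theta_i/2$, so that $\gamma=\min\{\frac12,\gamma_1\}$.

\begin{proposition}\label{prop:key}
For both \eqref{eq:it} and \eqref{eq:sde}, almost surely:
\begin{itemize}
\item[(i)] $P_t$ is always invertible, and $P_t\simeq t^{-1}$.
\item[(ii)] $S_t\le C_*$, and $v^TS_tv\simeq t^{-\beta}$ for each fixed $v$ with $C_*v\ne0$.
\item[(iii)] $\Phi_t=N_t\diag(t^{-\gamma_i})\,T$ for $t\ge1$, with $T$ constant and invertible and $N_t^{\pm1}\lesssim1$.
\end{itemize}
\end{proposition}

\begin{proof}
The iteration is treated in Section~\ref{sec:it}. For \eqref{eq:sde} we use Theorem~\ref{thm:cov}. By Lemma~\ref{lem:cocycle}(a), the function $F(s)=Je^s\cW(e^s)^{-1}$ equals $M(s)^{-1}+O(e^{-s/2+o(s)})$, so part (b) applies. It gives $\log a/\log\tau\to k/(J+2)$. From $t=J\int a\dd\tau$ we get
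\begin{equation}\label{eq:clocks}
\tau_t\simeq t^{1-\beta},\qquad a_t\simeq t^\beta .
\end{equation}
This proves (i) and (ii). In the variable $s=\log\tau$, the matrix $\Phi$ solves $\dot\Phi=-F\Phi$, which proves (iii).
\end{proof}

\begin{proposition}\label{prop:res}
For both dynamics, $r_t\lesssim t^{-\gamma}$. If $\gamma<\frac12$, then $r_t\simeq t^{-\gamma}$.
\end{proposition}

\begin{proof}
Variation of constants gives
\[
\Phi_t^{-1}r_t=r_0+J^{-1/2}\int_0^t\Phi_s^{-1}P_s\dd w_s\qquad\text{or}\qquad \Phi_t^{-1}r_t=r_0+\sum_{s<t}\Phi_s^{-1}P_s\omega_s .
\]
We condition on the path of $X$, which is independent of $w$ and $\omega$. The $i$-th coordinate $x_i(t)$ of $T\Phi_t^{-1}r_t$ is then a Gaussian process with independent increments. Its integrand never vanishes and is $\lesssim s^{\gamma_i-1}$ by Proposition~\ref{prop:key}. Writing $x_i$ as a time-changed Brownian motion, we see that $x_i(t)\lesssim t^{\max\{\gamma_i-1/2,0\}}$. Hence $r_t=N_t\diag(t^{-\gamma_i})x(t)\lesssim t^{-\gamma}$.

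If $\gamma_1<\frac12$, then $x_1(t)$ converges to a nondegenerate Gaussian variable, which is almost surely nonzero. The lower bound follows from $|r_t|\ge t^{-\gamma_1}|x_1(t)|/\|N_t^{-1}\|$.
\end{proof}

\subsection{Limit and rates in parameter space}

In continuous time, $K$, $Z$ and $z$ obey \eqref{eq:dK}. For the iteration we have $\cE_{t+1}=Z_t+K_tX_{t+1}$ and $m_{t+1}=z_t+K_tr_{t+1}$, and therefore
\begin{equation}\label{eq:DK}
\begin{aligned}
\Delta K_t&=Z_t\xi_t^TP_t(I+P_t)^{-1}Q_{t+1}, &\qquad \Delta z_t&=-\Delta K_t\,r_{t+1},\\
\Delta Z_t&=-\Delta K_t\,X_{t+1}, & \Delta S_t&=-\Delta K_t\,P_{t+1}\Delta K_t^T .
\end{aligned}
\end{equation}
Section~\ref{sec:it} also shows that $\xi_t\lesssim1$ and
\begin{equation}\label{eq:DK2}
\Delta K_t=Z_t\xi_t^T\big(I+\tO(t^{-1/2})\big).
\end{equation}

\begin{lemma}\label{lem:sym}
Conditionally on $\cF_t$, the process $(K_s-K_t,z_s-z_t)_{s\ge t}$ has the same law as its negative.
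\end{lemma}

\begin{proof}
The reflection $\Pi=2X_t^TQ_tX_t-I$ satisfies $X_t\Pi=X_t$ and $Z_t\Pi=-Z_t$. Multiply the noise $\dd W_s$, or $\xi_s$, on the right by $\Pi$ for all $s\ge t$. This preserves its conditional law. It replaces $X_s$ by $X_s\Pi$ and leaves $P_s$ and $r_s$ unchanged. By \eqref{eq:dK} or \eqref{eq:DK}, it replaces $Z_s$ by $-Z_s\Pi$ and changes the sign of the increments of $K$ and $z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:key} and~\ref{prop:res} give the rates for $\tr P$ and $\tr P+|r|^2$. If $C_*=0$, then $Z=0$, so $K$ and $z$ are constant. Since $K_0$ is injective, the remaining claims follow from \eqref{eq:dec}. Now let $C_*\neq0$, so that $\nu\ge1$ and $\eta>0$.

\textbf{Step 1: convergence.} In continuous time, $K$ and $z$ are local martingales with bracket densities $\lesssim t^{-\beta}$ and $\lesssim t^{-\beta-2\gamma}=t^{-2\eta-1}$. In discrete time their increments are conditionally symmetric, and the squared increments obey the same bounds by \eqref{eq:DK2}. By Lemma~\ref{lem:mart}, $z_t$ has a limit $u_\infty$, and
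\[
K_t\lesssim t^{(1-\beta)/2},\qquad z_t-u_\infty\lesssim t^{-\eta}.
\]
Now \eqref{eq:dec} gives $\tr C_t\simeq t^{-\beta}$ and $m_t-u_\infty\lesssim t^{-\eta}$. As $2\eta\le\beta$, we get $V_r\lesssim t^{-2\eta}$, so all particles converge to $u_\infty$. From $Hz_t=\hat y$ we get $Hu_\infty=\hat y$. By Lemma~\ref{lem:sym}, the law of $u_\infty$ given $\cF_t$ is symmetric about $z_t$.

\textbf{Step 2: sharpness.} If $\gamma=\frac12$, then $V_r\ge V_e\simeq t^{-2\eta}$. Let $\gamma<\frac12$. Suppose that, for some $0<\epsilon<\frac12$ and some $t_0$, the event
\[
\mathcal B=\{|m_t-u_\infty|\le t^{-\eta-\epsilon}\text{ for all integers }t\ge t_0\}
\]
has positive probability. On $\mathcal B$, L\'evy's zero-one law gives $\mathbb P(\mathcal B\mid\cF_t)>\frac12$ for large $t$. The ball of radius $t^{-\eta-\epsilon}$ about $m_t$ then carries more than half of the conditional law of $u_\infty$. It therefore meets its mirror image through $z_t$, and so it contains $z_t$. Thus $|z_t-u_\infty|\le2t^{-\eta-\epsilon}$ on $\mathcal B$ for large integers $t$.

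Fix $v$ with $C_*v\ne0$. We claim that there are a Brownian motion $b$ and increasing times $\sigma_t$ with
\[
v^T(u_\infty-z_t)=b(\sigma_\infty)-b(\sigma_t)+\tO(t^{-\eta-1/2}),\qquad \sigma_{t+1}-\sigma_t\simeq t^{-2\eta-1}.
\]
In continuous time this holds without error, since $v^Tz$ has bracket density $|r|^2v^TSv/J$. In discrete time, the variables $-v^TZ_t\xi_t^Tr_t$ are conditionally Gaussian with this variance, so their sum embeds in a Brownian motion. The remainder $\Delta z_t+Z_t\xi_t^Tr_t$ is $\tO(t^{-\eta-1})$, by \eqref{eq:DK2} and $\Delta r_t\lesssim t^{-1}$. It changes sign under the reflection of Lemma~\ref{lem:sym}, so Lemma~\ref{lem:mart} proves the claim.

By H\"older continuity, $b$ oscillates by $\tO(t^{-\eta-1/2})$ on $[\sigma_t,\sigma_{t+1}]$. Also $\sigma_\infty-\sigma_t\simeq t^{-2\eta}$. Hence, on $\mathcal B$, the path $b$ is H\"older continuous from the left at $\sigma_\infty$ with an exponent larger than $\frac12$. Almost surely a Brownian path has no such point \cite{PWZ}, which is a contradiction.
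\end{proof}

The next proof reduces the problem to a Brownian motion stopped when an independent Bessel process hits zero. The same mechanism gives the exit law of hyperbolic Brownian motion, cf.\ \cite{BCFY}.

\begin{proof}[Proof of Theorem~\ref{thm:law}]
Put $R=(1+r^TQr)/a$ and $\Theta_t=\int_0^t|r|^2/(Ja)$. By \eqref{eq:dLambda},
\[
\dd R=(2-\nu)\dd\Theta+2\sqrt R\dd L,\qquad \dd L=\frac{r^T(\dd w-\dd W\,X^TQr)}{a\sqrt{JR}} .
\]
Since $|X^TQr|^2=r^TQr$, we have $\langle L\rangle=\Theta$. By \eqref{eq:dK} and $S=C_*/a$, the bracket of $z$ is $C_*\Theta$. Moreover $\langle z,L\rangle=0$, because $ZX^T=0$. After a time change and an extension of the probability space,
\[
z_t=m_*+C_*^{1/2}b(\Theta_t),\qquad R_t=\varrho(\Theta_t),
\]
where $b$ is a Brownian motion in $\R^n$ and $\varrho$ is an independent squared Bessel process of dimension $2-\nu$. The first zero $T_0$ of $\varrho$ is finite and has the law of $R_0/\chi_\nu^2$ \cite{GY}.

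Since $R$ is positive, $\Theta_\infty\le T_0$. By Proposition~\ref{prop:res} and \eqref{eq:clocks}, $R_t\lesssim t^{1-2\gamma-\beta}=t^{-2\eta}$, so $R_t\to0$. Therefore $\Theta_\infty=T_0$ and $u_\infty=m_*+C_*^{1/2}b(T_0)$. Finally, $m_0-m_*=C_0H^TQ_0r_0$ gives $R_0=1+\|m_0-m_*\|^2_{C_0}$.
\end{proof}

\section{Covariance dynamics of the iteration}\label{sec:it}

This section proves Proposition~\ref{prop:key} and \eqref{eq:DK2} for the recursion \eqref{eq:redit}. The step size is fixed, but the steps become small as the ensemble collapses. We show that the representation of $Q$ in Theorem~\ref{thm:cov} persists, up to a bounded error in $B$. Set
\[
p_t=\tr P_t,\qquad a_t=\exp\Big(\frac1J\sum_{s<t}p_s\Big),\qquad \tau_t=\sum_{s<t}\frac1{Ja_s},\qquad \cW_t=Q_t/a_t .
\]
A term is called centered if it has mean zero given $\cF_t$.

\begin{proof}
\textbf{Step 1: an upper bound.} If $P_t$ is invertible, then $X_{t+1}$ has a conditional density, so $P_{t+1}$ is almost surely invertible. Next,
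\[
\E[P_{t+1}\mid\cF_t]=(I+P_t)^{-2}\big(P_t+\tfrac{J-1}JP_t^2\big)\le P_t(I+P_t)^{-1}.
\]
So $p_t$ is a supermartingale. By Jensen's inequality, $x_t=\E p_t/k$ satisfies $x_{t+1}\le x_t/(1+x_t)$, whence $x_t\le1/t$. The maximal inequality gives $\mathbb P(\sup_{t\ge2^l}p_t>l^22^{-l})\le k/l^2$. By the Borel--Cantelli lemma, $p_t\lesssim t^{-1}$, and also $\xi_t,\omega_t\lesssim1$.

\textbf{Step 2: expansion of one step.} We drop the index $t$ where possible. The matrix $\hat X=Q^{1/2}X$ has orthonormal rows, so $g=-\sqrt J\,\xi\hat X^T$ is conditionally a standard Gaussian $k\times k$ matrix. With $L=J^{-1/2}(P^{1/2}g+g^TP^{1/2})$, we obtain from \eqref{eq:redit} that
\[
P^{1/2}Q_{t+1}P^{1/2}=(I+P)\big(I-L+P^{1/2}\xi\xi^TP^{1/2}\big)^{-1}(I+P).
\]
The conditional means of $\xi\xi^T$ and $L^2$ are $\frac{J-1}JI$ and $\frac1J((k+2)P+pI)$. The Neumann series and Step 1 give
\begin{equation}\label{eq:exp}
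P^{1/2}Q_{t+1}P^{1/2}=I+L+\tfrac1J(\delta P+pI)+D+\tO(t^{-3/2}),
\end{equation}
where $D$ is centered and $\|D\|\le\text{const}\cdot p\,(1+\|\xi\|^2)$. No bound on the condition number of $P$ was needed.

\textbf{Step 3: proof of (i).} We take the logarithm of the determinant in \eqref{eq:exp}, using $\E[\tr L^2\mid\cF_t]=2(k+1)p/J$. We also multiply \eqref{eq:exp} by $Q$, take the trace and use $\log(1+x)\le x$. This yields
\[
\Delta\log\det Q=(J+k+2)\frac pJ+\Delta e,\qquad
\Delta\log\tr Q\le\Big(1+\frac{\delta k}{p\tr Q}\Big)\frac pJ+\Delta e' .
\]
Each of $e$ and $e'$ is a convergent series plus a sum of centered terms with conditional variances $O(p+p^2)$. Such a sum converges where its bracket is finite, and is of smaller order than its bracket elsewhere.

On the event $\sum p_t<\infty$, the sequence $\log\det Q_t$ would therefore converge, contradicting $p_t\to0$. So $a_t\to\infty$ and $e_t,e'_t=o(\log a_t)$. In particular, $\det Q_t=a_t^{k/\beta+o(1)}$.

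The quantity $\psi=k\log\tr Q-\log\det Q\ge0$ bounds the logarithm of the condition number of $Q$. Since $p\tr Q\ge e^{\psi/k}$,
\[
\Delta\psi\le\big(\delta k^2e^{-\psi/k}-(J+2)\big)\frac pJ+\Delta(ke'-e).
\]
The first term is bounded above along each path, and it is negative when $\psi$ exceeds a constant $\psi_*$. Summing from the last time $s\le t$ with $\psi_s\le\psi_*$, or from zero if there is none, we find $\psi_t=o(\log a_t)$. So every eigenvalue of $Q_t$ is $a_t^{1/\beta+o(1)}$. Finally, as $\Delta\log a_s\to0$,
\[
t=\sum_{s<t}\frac{J\,\Delta\log a_s}{p_s}=\sum_{s<t}a_s^{1/\beta+o(1)}\Delta\log a_s=a_t^{1/\beta+o(1)} .
\]
This proves (i) and \eqref{eq:clocks}. Combining (i) with \eqref{eq:exp} gives $P_tQ_{t+1}=I+\tO(t^{-1/2})$, and hence \eqref{eq:DK2}.

\textbf{Step 4: proof of (ii).} By \eqref{eq:DK}, $S_t$ decreases. Let $C_*v\ne0$, so that $k<J-1$. The vector $Z_{t+1}^Tv$ is the projection of $Z_t^Tv$ onto $\ker X_{t+1}$. Since $X_{t+1}$ has a conditional density, this vector almost surely never vanishes. The vector $g'=\sqrt J\,\xi Z^Tv/|Z^Tv|$ is conditionally standard Gaussian, and \eqref{eq:DK} and \eqref{eq:DK2} give
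\[
\Delta\log(a\,v^TSv)=\tfrac1J\big(p-g'^TPg'\big)+\tO(t^{-3/2}).
\]
The first term is centered with conditional variance $\tO(t^{-2})$. So $a_tv^TS_tv$ has a positive finite limit, which proves (ii).

\textbf{Step 5: proof of (iii).} We have $\cW_t\simeq t^{1-\beta}$, and \eqref{eq:exp} becomes
\[
\Delta\cW=\sqrt{\Delta\tau}\,(g\cW^{1/2}+\cW^{1/2}g^T)+\delta\,\Delta\tau\,I+\cW^{1/2}D\cW^{1/2}+\tO(t^{-1/2-\beta}).
\]
We construct $k\times\delta$ matrices $Y_t$ with $Y_tY_t^T=\cW_t$ recursively, starting from any such $Y_0$. The matrix $\hat Y=\cW_t^{-1/2}Y_t$ has orthonormal rows. Take a fresh standard Gaussian $k\times\delta$ matrix $G'_t$, include it in $\cF_{t+1}$, and put
\[
G_t=g\hat Y+G'_t(I-\hat Y^T\hat Y),\quad \tilde Y=Y_t+\sqrt{\Delta\tau}\,G_t,\quad \tilde\cW=\tilde Y\tilde Y^T,\quad Y_{t+1}=\cW_{t+1}^{1/2}\tilde\cW^{-1/2}\tilde Y .
\]
Then $G_t$ is conditionally standard Gaussian, and $G_tY_t^T=g\cW_t^{1/2}$. Therefore
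\[
\cW_{t+1}-\tilde\cW=D'+\tO(t^{-1/2-\beta}),\qquad D'=\cW^{1/2}D\cW^{1/2}+\Delta\tau\,(\delta I-G_tG_t^T).
\]
Here $D'$ is centered, and its size and conditional standard deviation are $\tO(t^{-\beta})$.

Let $\mathcal S$ be the derivative of the matrix square root at $\cW_t$. The first two derivatives of the square root are of order $\lambda_{\min}^{-1/2}$ and $\lambda_{\min}^{-3/2}$. Both $\cW_{t+1}$ and $\tilde\cW$ are within $\tO(t^{1/2-\beta})$ of $\cW_t$, and $\tilde\cW^{-1/2}\tilde Y=\hat Y+\tO(t^{-1/2})$. Hence
\[
Y_{t+1}-\tilde Y=(\cW_{t+1}^{1/2}-\tilde\cW^{1/2})\,\tilde\cW^{-1/2}\tilde Y=\mathcal S[D']\,\hat Y+\tO(t^{-1-\beta/2}).
\]
The first term is centered with conditional variance $\tO(t^{-1-\beta})$. So these differences form a convergent series.

Since $\Delta\tau_t$ is $\cF_t$-measurable, joining the increments $\sqrt{\Delta\tau_t}\,G_t$ by independent Brownian bridges produces a standard Brownian matrix $B$. We have shown that $Y_t=B(\tau_t)+O(1)$. As $\Delta\tau_t\lesssim t^{-\beta}$, also $Y_t=B(\tau)+O(1)$ for $\tau\in[\tau_t,\tau_{t+1}]$. For $e^s\in[\tau_t,\tau_{t+1})$ define
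\[
F(s)=\frac{e^s}{\Delta\tau_t}\log(I+P_t)=Je^s(Y_tY_t^T)^{-1}\big(I+\tO(t^{-1})\big).
\]
By Lemma~\ref{lem:cocycle}(a), $F(s)=M(s)^{-1}+O(e^{-s/4})$. The propagator of $\dot\Psi_F=-F\Psi_F$ from $\log\tau_t$ to $\log\tau_{t+1}$ is $(I+P_t)^{-1}$. So Lemma~\ref{lem:cocycle}(b) and \eqref{eq:clocks} prove (iii).
\end{proof}

\section{Spectral analysis of the rate for large ensembles}

Recall that $\gamma$ is determined by the exponent $\theta(J,k)$ of $\dot\Psi=-M^{-1}\Psi$. Corollary~\ref{cor:rates} places the onset of slow convergence between $k=J/4$ and $k=(\sqrt2-1)J$. For large $J$ the spectrum of $M$ is nearly deterministic. The exponent then becomes the principal eigenvalue of an operator acting on this spectrum, and we can compute it.

\begin{theorem}[transition of the rate]\label{thm:large}
Let $\rho\in(0,1)$ and $\kappa=\rho/(1+\rho)$. The equation
\begin{equation}\label{eq:Xi}
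\Xi(\vartheta,\kappa):=\sum_{l=0}^\infty\frac{(l+1)\kappa^l}{(l-\vartheta)(l+1-\vartheta)}=0
\end{equation}
has exactly one root $\vartheta(\rho)$ in $(1,2)$, which is continuous and strictly decreasing in $\rho$. If $J\to\infty$ and $k/J\to\rho$, then
\[
\theta(J,k)\to\vartheta(\rho),\qquad \gamma(J,k)\to\frac12\min\Big\{1,\frac{\vartheta(\rho)}{1+\rho}\Big\}.
\]
There is a unique $\rho_c$ with $\vartheta(\rho_c)=1+\rho_c$. If $\rho<\rho_c$, then $\gamma(J,k)=\frac12$ eventually. If $\rho>\rho_c$, then $\lim\gamma(J,k)<\frac12$.
\end{theorem}

Summing the series numerically gives $\rho_c\approx0.356$, or about $2.8$ particles per observed direction.

\begin{proof}
Write $d=1+\rho=1/(1-\kappa)$ and note that $\kappa<\frac12$. For $\vartheta\in(1,2)$ and smooth $\varphi$ on $[0,1]$, define the finite-part integral
\[
\langle\varphi\rangle=\int_0^1x^{-\vartheta-1}\big(\varphi(x)-\varphi(0)-x\varphi'(0)\big)\dd x-\frac{\varphi(0)}\vartheta-\frac{\varphi'(0)}{\vartheta-1}.
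\]
Then $\langle x^l\rangle=1/(l-\vartheta)$, so $\Xi=\langle(1-x)(1-\kappa x)^{-2}\rangle$. If $\varphi$ is $x^2$ times a positive function, then $\langle\varphi\rangle>0$. Integration by parts gives
\begin{equation}\label{eq:parts}
\langle x\varphi'-\vartheta\varphi\rangle=\varphi(1).
\end{equation}

\textbf{Step 1: the root.} We have $\vartheta\,\Xi=-1+\sum_{l\ge1}c_l\vartheta/(l-\vartheta)$ with $c_l=\kappa^{l-1}((l+1)\kappa-l)<0$. This function of $\vartheta$ has negative derivative and runs from $+\infty$ to $-\infty$ on $(1,2)$. So the root exists and is unique. From now on $\vartheta$ denotes this root.

The function $\varphi=(\vartheta+1-\vartheta x)(1-\kappa x)^{-2}$ satisfies
\[
x\varphi'-\vartheta\varphi=-\vartheta(\vartheta+1)\frac{1-x}{(1-\kappa x)^2}-2\big(\vartheta-(\vartheta+1)\kappa\big)\frac x{(1-\kappa x)^3}.
\]
Since $\varphi(1)>0$ and $\vartheta>(\vartheta+1)\kappa$, equations \eqref{eq:parts} and \eqref{eq:Xi} imply
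\begin{equation}\label{eq:neg}
\langle x(1-\kappa x)^{-3}\rangle<0 .
\end{equation}
Hence $\partial_\kappa\Xi=2\langle(x-x^2)(1-\kappa x)^{-3}\rangle<0$ at the root. By the implicit function theorem, $\vartheta(\rho)$ is continuous and strictly decreasing.

\textbf{Step 2: the limit operator.} As $J\to\infty$, the spectral distribution of $M(0)$ converges in probability to the Marchenko--Pastur law $\mu$ on
\[
\mathcal I=[(\sqrt d-\sqrt\rho)^2,(\sqrt d+\sqrt\rho)^2]\subset(0,\infty),
\]
and the extreme eigenvalues converge to the endpoints. For $\zeta>0$, the number $\sigma=\int\mu(\mathrm dq)/(q+\zeta)$ is the positive solution of $1/\sigma=\zeta+d/(1+\rho\sigma)$. See \cite{BS} for these facts. With square brackets denoting divided differences, define
\[
\cA f(q)=(d-q)f'(q)+\rho\int(q+q')\,f[q,q,q']\,\mu(\mathrm dq').
\]
For $0<x<1$ let
\[
c=\frac{d(1-\kappa x)}x,\qquad \zeta=(1-x)c,\qquad \mathcal G(x,q)=\frac c{q+\zeta}.
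\]
The function $\mathcal G$ extends smoothly to $[0,1]\times(0,\infty)$. It is a generating function of the orthogonal polynomials of $\mu$, whose role for free processes is well known \cite{An}. The equation for $\sigma$ is solved by $\sigma=1/c$. Since the divided difference of $1/(q+\zeta)$ at $q,q,q'$ is $(q+\zeta)^{-2}(q'+\zeta)^{-1}$, we obtain
\[
\cA\frac1{q+\zeta}=\frac{q-d+\rho+\rho(q-\zeta)/c}{(q+\zeta)^2}
=\frac1{(1-\kappa x)(q+\zeta)}-\frac{d(1/x-\kappa x)}{(q+\zeta)^2}.
\]
As $-xc'/c=1/(1-\kappa x)$ and $-x\zeta'=d(1/x-\kappa x)$, this gives the first of the two identities
\begin{equation}\label{eq:G}
\cA\mathcal G=-x\,\partial_x\mathcal G,\qquad \mathcal G=\frac1{1-x}-\frac{q\,\mathcal G}\zeta .
\end{equation}
The second is immediate from the definitions.

\textbf{Step 3: a positive eigenfunction.} Let $\phi(x)=(1-x)^2/(1-\kappa x)^2$, which satisfies $x\phi'=-2\phi/\zeta$. Define $f(q)=\langle\phi\,\mathcal G(\cdot,q)\rangle$ for $q>0$. Since $\langle\phi/(1-x)\rangle=\Xi=0$, the second identity in \eqref{eq:G} gives $f=-q\langle\phi\mathcal G/\zeta\rangle$. The first identity and \eqref{eq:parts} now yield
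\begin{equation}\label{eq:eigen}
\cA f=-\vartheta f+\langle x\phi'\mathcal G\rangle=-\vartheta f+2f/q .
\end{equation}
Using the second identity once more, and then \eqref{eq:neg}, we find
\[
\frac{f(q)}q=-\frac1d\Big\langle\frac x{(1-\kappa x)^3}\Big\rangle+\frac q{d^2}\Big\langle\frac{x^2\mathcal G}{(1-\kappa x)^4}\Big\rangle>0 .
\]

\textbf{Step 4: convergence of the exponent.} Modify $f$ outside a neighborhood of $\mathcal I$ so that it is smooth, positive, and constant near $0$ and $\infty$. Equation \eqref{eq:eigen} remains true near $\mathcal I$. Let $q_1,\dots,q_k$ be the eigenvalues of $M$. In an eigenbasis, the Daleckii--Krein formulas \cite[Chapter V]{Bh} and It\^o's formula give
\[
\dd f(M)_{ij}=f[q_i,q_j]\dd M_{ij}+\sum_lf[q_i,q_l,q_j]\dd M_{il}\dd M_{lj}.
\]
By \eqref{eq:M}, the entries $\dd M_{il}$ with $i\le l$ are uncorrelated. Their variance is $(q_i+q_l)\dd s/J$ off the diagonal and $4q_i\dd s/J$ on it. So the drift of $f(M)$ is diagonal, with entries $\cA_Mf(q_i)$, where
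\[
\cA_Mf(q)=\big(\tfrac\delta J-q\big)f'(q)+\frac qJf''(q)+\frac1J\sum_l(q+q_l)f[q,q,q_l].
\]
Fix $v\ne0$ and consider $\log\big((\Psi v)^Tf(M)\Psi v\big)=\log|\Psi v|^2+O(1)$. Its bracket density is at most $c_f\|M\|/J$, where $c_f$ depends only on $f$. Because $f>0$, its drift differs from $-\vartheta$ by at most $\epsilon_J+c_f\|M\|/J$, where
\[
\epsilon_J=\max_i\Big|\frac{\cA_Mf(q_i)}{f(q_i)}-\frac2{q_i}+\vartheta\Big| .
\]
The ergodic theorem gives $|\theta(J,k)-\vartheta|\le\E\epsilon_J+c_f\E\|M\|/J$.

By Step 2 and \eqref{eq:eigen}, $\epsilon_J\to0$ in probability. Also, $\epsilon_J\le\text{const}\cdot(1+\|M\|+\|M^{-1}\|)$. This bound is uniformly integrable in $J$. For $\|M\|$ this follows from Gaussian concentration. For $\|M^{-1}\|$ it follows from $\mathbb P(\|M^{-1}\|\ge2e^2x^2)\le x^{-(J+4)}$ for $x\ge1$ \cite[Proposition 10.4]{HMT}. Hence $\theta(J,k)\to\vartheta$.

Finally, $1-\beta\to1/(1+\rho)$. The function $\vartheta(\rho)-1-\rho$ is continuous and strictly decreasing, and it changes sign by Proposition~\ref{prop:bounds}. The remaining claims follow.
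\end{proof}

\section{Conclusions and outlook}

For linear problems, stochastic EKI converges at every ensemble size without inflation. Its long-time behavior differs from both deterministic models of \cite{BW} in three ways. The ensemble collapses in directions about which the data say nothing. In those directions the limit is scattered around the minimum-norm solution. And when the ensemble is no larger than the rank of $A$, the perturbations generically slow the convergence from $t^{-1/2}$ to $t^{-(J+2)/(4J+2)}$, which is close to $t^{-1/4}$ for large $J$.

Some questions remain. For $1<k<J-1$ we characterize $\theta(J,k)$ as a Lyapunov exponent, bound it and compute its limit, but we have no closed formula. This affects $\gamma$ only when $k\ge J/4$. The exact law of the limit is proved only in continuous time. The exponents refer to the normalization $1/J$ of the sample covariance, and we have not treated other perturbation covariances or nonlinear forward maps.

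\appendix
\section{Auxiliary derivations}

\begin{lemma}[dynamics of the regression variables]\label{lem:ito}
Let $\Lambda=1+r^TQr$. Under \eqref{eq:red}, as long as $P$ is invertible,
\begin{gather}
\dd Q=\tfrac1J\big(\delta I+\tr(P)Q\big)\dd t-J^{-1/2}\big(\dd W\,X^TQ+QX\dd W^T\big),\label{eq:dQ}\\
\begin{aligned}
\dd K&=J^{-1/2}Z\dd W^T, &\qquad \dd z&=-\dd K\,r,\\
\dd Z&=-\dd K\,X-\tfrac1J\tr(P)Z\dd t, & \dd S&=-\tfrac1J\tr(P)S\dd t,
\end{aligned}\label{eq:dK}\\
\dd\Lambda=\tfrac1J\big((2-\nu)|r|^2+\tr(P)\Lambda\big)\dd t+2J^{-1/2}r^T\big(\dd w-\dd W\,X^TQr\big).\label{eq:dLambda}
\end{gather}
\end{lemma}

\begin{proof}
For matrices $F$ of the appropriate sizes,
\[
\dd W\,F\dd W^T=\tr(F)I\dd t,\qquad \dd W^TF\dd W=\tr(F)I\dd t,\qquad \dd W\,F\dd W=F^T\dd t .
\]
Put $\dd L=\dd W\,X^TQ+QX\dd W^T$. From $\dd X=-PX\dd t+J^{-1/2}P\dd W$ we get
\[
\dd P=-\tfrac{J+1}JP^2\dd t+J^{-1/2}P\dd L\,P,\qquad
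\dd Q=\tfrac{J+1}JI\dd t-J^{-1/2}\dd L+\tfrac1J\dd L\,P\dd L .
\]
The four terms of $\dd L\,P\dd L$ are
\begin{align*}
\dd W\,X^T\dd W\,X^TQ&=I\dd t, & \dd W\,X^TQX\dd W^T&=kI\dd t,\\
QX\dd W^TP\dd W\,X^TQ&=\tr(P)Q\dd t, & QX\dd W^TX\dd W^T&=I\dd t .
\end{align*}
This proves \eqref{eq:dQ}.

Next, $\dd\cE=K\dd X$ and $ZX^T=0$ give $\dd(\cE X^T)=K\dd P+J^{-1/2}Z\dd W^TP$. We apply the product rule to $K=(\cE X^T)Q$. The terms containing $K$ add up to $K\dd(PQ)=0$, which leaves
\[
\dd K=J^{-1/2}Z\dd W^T-\tfrac1JZ\dd W^TP\dd L=J^{-1/2}Z\dd W^T-\tfrac1JZX^T\big(\tr(P)Q+I\big)\dd t .
\]
The last term vanishes. Since $\dd m=K\dd r$ and $\dd K\dd r=0$, we get $\dd z=-\dd K\,r$. Likewise $\dd Z=-\dd K\,X-\dd K\dd X$, where $\dd K\dd X=\frac1J\tr(P)Z\dd t$. The equation for $S$ follows from $XZ^T=0$ and $\dd Z\dd Z^T=\frac1J\tr(P)S\dd t$.

Finally, $\dd r=-Pr\dd t+J^{-1/2}P\dd w$, so
\[
\dd\Lambda=-2|r|^2\dd t+2J^{-1/2}r^T\dd w+\tfrac1J\tr(P)\dd t+r^T\dd Q\,r .
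\]
Inserting \eqref{eq:dQ} and $\delta-2J=2-\nu$ gives \eqref{eq:dLambda}.
\end{proof}

\begin{lemma}[growth of martingales]\label{lem:mart}
Let $L$ be a continuous local martingale with bracket density $\lesssim t^{2c-1}$, or an adapted sequence with conditionally symmetric increments $\Delta L_t\lesssim t^{c-1/2}$. If $c\ge0$, then $L_t\lesssim t^c$. If $c<0$, then $L$ converges and $L_t-L_\infty\lesssim t^c$.
\end{lemma}

\begin{proof}
Fix a small $\epsilon>0$. In the discrete case, discard the increments larger than $(1+t)^{c-1/2+\epsilon/2}$. Almost surely this affects finitely many of them, and by symmetry it leaves a martingale. In both cases $\int(1+t)^{-c-\epsilon}\dd L_t$ has a finite bracket, so it converges. Integration or summation by parts gives the claims with $O(t^{c+\epsilon})$.
\end{proof}

\end{document}
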